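\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{parskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\hH}{\widehat{\mathbf{H}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
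\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\pos}{\mathscr{L}^{+}}
\newcommand{\sRHom}{R\mathcal{H}om}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator*{\holim}{holim}

\title{The hypertoric duality interface as a Fourier--Mukai kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We lift the duality interface of two symplectically dual hypertoric varieties to a complex on the product of their loop spaces, whose class is the one found by McBreen, Sheshmani and Yau. We prove that this complex is the kernel of an equivalence between the equivariant derived categories of coherent sheaves on the two loop spaces. The equivalence exchanges deck transformations with equivariant parameters, and restricts to an equivalence between categories of sheaves with half-dimensional support.
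\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a hypertoric variety or a quiver variety on which a Hamiltonian torus $\bA$ acts with isolated fixed points. Aganagic and Okounkov \cite{AO} attach to each fixed point an equivariant elliptic cohomology class, its elliptic stable envelope. It depends on equivariant and on K\"ahler parameters, and passing to the symplectic dual $X^!$ exchanges the two.

Aganagic and Okounkov proposed that the stable envelopes of $X$ and $X^!$ are all restrictions of one class $\fm$ on $X\times X^!$, the duality interface. In the hypertoric case $\fm$ is a product of theta functions, as worked out by Smirnov and Zhou \cite{SZ}. Non-abelian cases of the symmetry are proved in \cite{RSVZ,BR}, and Kononov and Smirnov \cite{KoS} study the correspondences defined by $K$-theoretic limits of $\fm$.

Okounkov \cite{Ok} predicted that $\fm$ comes from a Fourier--Mukai kernel on the product of the loop spaces of $X$ and $X^!$, which gives an equivalence between suitable sheaves of half-dimensional support. We follow the account of this prediction by McBreen, Sheshmani and Yau \cite{MSY}. Their main theorem identifies the $q$-expansion of the hypertoric interface, up to a fractional line bundle, with a $K$-theory class $\xi(\pos)$ built from a model of the loop space. The categorical statement is left open there.

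In this paper we prove it for all hypertoric varieties. We construct a complex $\Xi$ on a product of loop spaces $\cL X\times\cL X^!$ whose restriction to the constant loops has class $\xi(\pos)$, and we show that it is the kernel of an equivalence
\begin{equation}\label{eq:intro}
\Phi:\cD(\cL X)\xrightarrow{\ \sim\ }\cD(\cL X^!)
\end{equation}
between the bounded derived categories of equivariant coherent sheaves. This is Theorem \ref{thm:main}. No condition on supports is needed for \eqref{eq:intro}. The hypertoric data need not be unimodular, and the stability parameters need not be generic.

In more detail, write $X$ as the quotient of the semistable part of a moment fiber $Z$ by a torus $\bG$. Then $\cL X$ is the quotient of the semistable part of $Z((t))$ by $\bG[[t]]$. It is a covering of the space of loops in $X$, in the style of the toric arc schemes of \cite{AK}. The approximation used in \cite{MSY} imposes one Fourier mode of the moment map and divides by constant loops. We impose all modes and divide by all arcs, so that $X$ and $X^!$ enter symmetrically. Sheaves are equivariant for $\bA[[t]]$, for loop rotation and for the torus scaling the symplectic form, and `coherent' means globally finitely presented. The kernel is the Fock space of a system of free fermions $\psi_e,\psi_e^*$, with differential
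\[
Q=\sum_e\oint\big(x_e\check x_e\,\psi_e^*+y_e\check y_e\,\psi_e\big).
\]
Gale duality is what makes $Q^2$ vanish.

The functor $\Phi$ takes the structure sheaf of the positive loops $\pos$ to the structure sheaf of the arcs on the dual side. It takes deck transformations of either space to twists by equivariant parameters of the other, which is the categorical form of the exchange of K\"ahler and equivariant parameters. It identifies the subcategories generated by the translates of these two half-dimensional subspaces. We also show that an object $M$ lies in this subcategory exactly when $M$ and $\Phi M$ are both supported on the union of the translates.

The proof has three parts. First, multiplying the coordinates $x_e(z),y_e(z)$ by half of a vertex operator turns sheaves on the loop space of $Z$ into modules over a Lie superalgebra. This is a variant of the boson--fermion correspondence. It shows that coherent sheaves form an abelian category, although the rings involved are not Noetherian, and it gives explicit generators. Second, the cochain complexes of lattices in this Lie superalgebra resolve the rings of functions on loops in $Z^!$. This is the classical Koszul duality between Clifford algebras and intersections of quadrics \cite{Kap}. Third, removing the unstable loops changes neither the categories nor the transform. Here we use weight estimates for local cohomology in the manner of \cite{VdB,Tel}.

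Closely related ideas occur in physics. Coherent sheaves on loop spaces are expected to describe line operators in the holomorphic twist of a three-dimensional gauge theory \cite{CDG}; the perturbative part is studied in \cite{DNP}. Duality interfaces made of two-dimensional fermions appear in \cite{DGP}, and the abelian mirror interface of \cite{BDGH} is related to $\fm$ in \cite{BZ}. For the topological twists, categorical forms of abelian mirror symmetry are proved in \cite{HR,BCDN,GH}, and \cite{BCDN} also uses free fields and Lie superalgebras. Those results compare an A-type category, such as $D$-modules on a loop space, with a B-type category. In \eqref{eq:intro} both sides consist of coherent sheaves on loop spaces. Our method uses that $\bG$ is a torus, and we make no claim in the non-abelian case.

\section{Hypertoric varieties}

This section fixes notation, following \cite{MSY} where possible.

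\subsection{Gale duality}

We start from the following data:
\begin{enumerate}
\item A finite set $E$ and an exact sequence of tori $1\to\bG\to\bD\to\bA\to1$, where $\bD=(\C^\times)^E$.
\item A character $\eta$ of $\bG$ and a character $\eta^!$ of the dual torus $\bA^\vee\subset\bD^\vee$.
\end{enumerate}
The dot product on $\C^E$ identifies $\bD^\vee$ with $\bD$, and the Lie algebra of $\bA^\vee$ with $\fg^\perp$. For $n\in\Z^E$ we put
\[
|n|=\sum_e n_e,\qquad \|n\|^2=n\cdot n,\qquad \rho(n)=\sum_e\frac{n_e(n_e+1)}2 .
\]
We write $\one_e$ for the basis vectors of $\Z^E$, and $\one$ for their sum.

Take two copies of $T^*\C^E$, with coordinates $x_e,y_e$ and $\check x_e,\check y_e$. The two moment fibers are
\[
Z=\{(x_ey_e)_e\in\fg^\perp\},\qquad Z^!=\{(\check x_e\check y_e)_e\in\fg\}.
\]
The torus $\bD\times\C^\times_\hbar$ acts so that the functions $x_e,y_e$ have weights $\chi_e$ and $\hbar^{-1}\chi_e^{-1}$. Likewise $\check x_e,\check y_e$ have weights $\check\chi_e$ and $\check\hbar^{-1}\check\chi_e^{-1}$. On a product of the two sides we always set $\check\hbar=\hbar^{-1}$.

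A point of $Z$ is semistable if some monomial whose $\bG$-weight is a positive multiple of $\eta$ is nonzero there. The dual hypertoric spaces are
\[
X=[Z^{ss}/\bG],\qquad X^!=[Z^{!,ss}/\bA^\vee].
\]
Every construction for $X$ has a counterpart for $X^!$, marked by a shriek or a check.

\subsection{The duality interface}

When the data are unimodular and $\eta,\eta^!$ are generic, $X$ and $X^!$ are smooth varieties, with a bijection $p\mapsto p^!$ between their fixed points. We call this the smooth case. Let $u_e,\check u_e$ be the line bundles defined by $\chi_e,\check\chi_e$, and let
\[
\vartheta(w)=(w^{1/2}-w^{-1/2})\prod_{k>0}(1-q^kw)(1-q^kw^{-1}).
\]
The duality interface has $q$-expansion $\fm^u=\prod_e\vartheta(u_e\check u_e)$, and its restriction to $X\times p^!$ is the renormalized elliptic stable envelope of $p$ \cite{SZ}. The class in the main theorem of \cite{MSY} is
\begin{equation}\label{eq:xi}
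\begin{split}
\xi(\pos)&=\prod_e(1-u_e\check u_e)\prod_{k>0}(1-q^ku_e\check u_e)(1-q^ku_e^{-1}\check u_e^{-1})\\
&=\fm^u\cdot\prod_e\big(-(u_e\check u_e)^{1/2}\big).
\end{split}
\end{equation}
The first line makes sense for arbitrary data. From now on the data are arbitrary.

\section{Loop spaces}

\subsection{Loops in the moment fiber}

Introduce coordinates $x_{e,k},y_{e,k}$ for $k\in\Z$, and put
\[
x_e(z)=\sum_kx_{e,k}z^k,\qquad y_e(z)=\sum_ky_{e,k}z^k,\qquad \mu_e(z)=x_e(z)y_e(z)=\sum_k\mu_{e,k}z^k .
\]
For $a,b\in\Z^E$, let $S_{a,b}$ be the polynomial ring in the $x_{e,k}$ with $k\ge a_e$ and the $y_{e,k}$ with $k\ge b_e$. The remaining coordinates are set to zero. Let $\Sigma_{a,b}\subset S_{a,b}$ be the span of the quadrics $\sum_es_e\mu_{e,k}$, for $s\in\fg$ and $k\in\Z$, and put
\[
R_{a,b}=S_{a,b}/(\Sigma_{a,b}),\qquad Z_{a,b}=\Spec R_{a,b}.
\]
We write $R_N,Z_N$ when $a=b=-N\one$. The loop space of $Z$ is $LZ=\varinjlim Z_N$. It contains the arc space $Z_{0,0}$, and the subspace $Z_{0,\one}$ cut out by the polarization $\pos$ of \cite{MSY}.

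\begin{lemma}\label{lem:regular}
Any finite linearly independent family in $\Sigma_{a,b}$ is a regular sequence. Hence the Koszul complex $S_{a,b}\otimes\bigwedge\Sigma_{a,b}$ resolves $R_{a,b}$.
\end{lemma}
\begin{proof}
Valuations add under multiplication, so the first $j$ coefficients of $\mu_e(z)$ cut out a union of linear subspaces of codimension $j$. Different $e$ involve disjoint variables. Thus the $\mu_{e,k}$ with $0\le k-a_e-b_e<j$ form a regular sequence of quadrics. Regularity of a sequence of quadrics is preserved by linear changes of basis and by passing to a subsequence.
\end{proof}

Let $L^+\bD=\bD[[t]]$. The affine group scheme
\[
\bH=(L^+\bD\rtimes\C_q^\times)\times\C^\times_\hbar
\]
acts on $R_{a,b}$. An arc $g$ multiplies $x_e(z)$ by $g_e(z)$ and $y_e(z)$ by $g_e(z)^{-1}$, and $x_{e,k},y_{e,k}$ have weights $\chi_eq^k$ and $\hbar^{-1}\chi_e^{-1}q^k$. All representations are algebraic. We define the degree of a character by
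\[
\deg(\chi^nq^k\hbar^l)=|n|-2l,
\]
so that every coordinate has degree one.

Let $U_r\subset LZ$ be the open set where some monomial in the coordinates with $k<r$, of $\bG$-weight a positive multiple of $\eta$, is nonzero. This condition depends only on which of the series $x_e,y_e$ vanish modulo $t^r$. So $U_r$ is $\bH$-stable, and $U_r\cap Z_N$ is quasi-compact. Put $(LZ)^{ss}=\bigcup_rU_r$.

\begin{definition}
The loop space of $X$ is $\cL X=[(LZ)^{ss}/L^+\bG]$. An equivariant sheaf on $\cL X$ means an $\bH$-equivariant sheaf on $(LZ)^{ss}$.
\end{definition}

The complex points of $(LZ)^{ss}$ are the $\C((t))$-points of $Z^{ss}$. In the smooth case the points of $\cL X$ therefore form a torsor over $X(\C((t)))$ under the cocharacter lattice $\fg_\Z$, the group of deck transformations.

\subsection{Sheaves on the loop space}

Let $\cA_N$ be the category of $\bH$-equivariant $R_N$-modules, and let $\cA$ be the category of increasing unions of such modules, for varying $N$. Explicitly, an object of $\cA$ is a representation $M$ of $\bH$ with commuting operators $x_{e,k},y_{e,k}$ which transform under $\bH$ as above, such that
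\[
x_e(z)v,\ y_e(z)v\in M((z))\quad(v\in M),\qquad \sum_es_e\mu_e(z)=0\quad(s\in\fg).
\]
It is a Grothendieck category. Derived categories will carry their usual dg enhancements.

\begin{definition}
An object of $\cA$ is \emph{coherent} if it is a finitely presented $R_N$-module for some $N$. We write $\cD(LZ)\subset D^+(\cA)$ and $\cD(Z_N)\subset D^+(\cA_N)$ for the full subcategories of bounded complexes with coherent cohomology. The \emph{standard sheaves} are the objects $\cO_{a,b}(\nu)=R_{a,b}\otimes\nu$, where $\nu$ is a character of $\bH$.
\end{definition}

The objects $R_N\otimes W$, with $W$ a finite-dimensional representation of $\bH$, generate $\cA$. The functor $\Hom(R_N\otimes W,-)$ commutes with filtered colimits, because any vector is killed by all but finitely many of the coordinates with $k<-N$. Hence the coherent objects are exactly the finitely presented objects of $\cA$ in the categorical sense. Since the part of $R_{a,b}$ of degree zero is $\C$, we have
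\begin{equation}\label{eq:end}
\End\cO_{a,b}(\nu)=\C .
\end{equation}

The scheme $Z_N^{ss}=\bigcup_r(U_r\cap Z_N)$ is in general not quasi-compact, so we impose the finiteness condition on it globally.

\begin{definition}
An equivariant sheaf on $Z_N^{ss}$ is \emph{coherent} if it is the cokernel of an equivariant map $\cO\otimes W_1\to\cO\otimes W_0$ with $W_0,W_1$ finite-dimensional. Let $\cD(Z_N^{ss})$ consist of the bounded complexes with coherent cohomology in $\varprojlim_rD^+(\QCoh^{\bH}(U_r\cap Z_N))$. We put
\[
\cD(\cL X)=\varinjlim_N\cD(Z_N^{ss}),
\]
where the limit is taken along pushforward.
\end{definition}

Propositions \ref{prop:coherent} and \ref{prop:restrict} will show that all these categories are triangulated and that pushforward preserves them.

For $\lambda\in\Z^E$, let $\tau_\lambda$ be pushforward along the action of the loop $t^\lambda\in\bD((t))$. It replaces the operators $x_e(z),y_e(z)$ by $z^{\lambda_e}x_e(z),z^{-\lambda_e}y_e(z)$, and raises $q$-weights on the $\chi^n$-eigenspace by $\lambda\cdot n$. Thus $\tau_\lambda\cO_{a,b}=\cO_{a+\lambda,b-\lambda}$. For $\lambda\in\fg_\Z$ it is a deck transformation. We use the normalization
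\[
\sigma_\lambda M=\chi^{-\lambda}\otimes\tau_\lambda M .
\]

\section{The complex $\Xi$}

\subsection{The Fock space}

Consider the Clifford algebra with generators $\psi_{e,k},\psi^*_{e,k}$, whose only nonzero anticommutators are $\{\psi_{e,k},\psi^*_{e,-k}\}=1$. Its Fock module is
\[
\cF=\textstyle\bigwedge\big[\psi_{e,k}\ (k\ge0),\ \psi^*_{e,k}\ (k>0)\big].
\]
Put $\psi_e(z)=\sum\psi_{e,k}z^k$ and $\psi^*_e(z)=\sum\psi^*_{e,k}z^k$. We give $\psi_{e,k}$ and $\psi^*_{e,k}$ the $q$-weight $k$ and the charges $\one_e$ and $-\one_e$ respectively. Let $\cF_m$ be the part of charge $m\in\Z^E$.

Order $E$, and define
\[
c_{ef}(z,t)=\begin{cases}-1&f<e,\\ z-t&f=e,\\ 1&f>e.\end{cases}
\]
Then $c_{ef}(z,w)=-c_{fe}(w,z)$. Inverses of $c_{ef}$ are always expanded in nonnegative powers of the second argument. The tuple $(c_{ef}(z,t))_f$ is a $\C[z^{\pm1}]$-point of $L^+\bD$. On any representation $M$ of $L^+\bD$ it acts by an invertible operator
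\[
\Gamma_e(z):M[z^{\pm1}]\to M[z^{\pm1}].
\]
These operators commute with each other. If $M$ is a representation of $\bH$, then
\begin{equation}\label{eq:gammaweight}
\begin{gathered}
\text{the coefficient of $z^i$ in $\Gamma_e(z)^{\pm1}$ has $q$-weight $i\mp n_e$}\\
\text{on the $\chi^n$-eigenspace of $M$.}
\end{gathered}
\end{equation}

Let $L^+\bD$ act on $\cO(L^+\bD)$ by $(g\phi)(\gamma)=\phi(g\gamma)$, and let $\gamma_e(z)$ be the generating series of the coordinate functions. The boson--fermion correspondence \cite[Theorem 5.1]{KR} is an isomorphism $\cF\cong\cO(L^+\bD)$, taking $1$ to $1$, under which
\begin{equation}\label{eq:bf}
\psi_e(z)=\gamma_e(z)\Gamma_e(z),\qquad \psi_e^*(z)=z\,\gamma_e(z)^{-1}\Gamma_e(z)^{-1}.
\end{equation}
To recover the usual formulas when $E$ is a point, write $\gamma(z)=\gamma_0\exp\sum_{j>0}p_jz^j$. Then $\Gamma(z)=z^{\gamma_0\partial_{\gamma_0}}\exp(-\sum_{j>0}z^{-j}\partial_{p_j}/j)$. The signs $c_{ef}$ for $f\neq e$ are those of a graded tensor product.

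By \eqref{eq:gammaweight} and \eqref{eq:bf}, the $q$-grading of $\cF_{-n}$ is the natural grading of $\cO(L^+\bD)$ raised by $\rho(n)$. Thus $\cF$ is a representation of
\[
\hH=\big((L^+\bD\times L^+\bD^\vee)\rtimes\C^\times_q\big)\times\C^\times_\hbar ,
\]
where $(g,\check g)$ acts through the product $g\check g$ and $\C^\times_\hbar$ acts trivially. Conjugation by $(g,\check g)$ multiplies $\psi_e(z)$ by $g_e(z)\check g_e(z)$, and $\psi_e^*(z)$ by the inverse series.

\subsection{The kernel}

Write $\oint$ for the constant term in $z$. For $M\in\cA$ and $M^!\in\cA^!$, define an operator on $M\otimes M^!\otimes\cF$ by
\[
Q=\sum_e\oint\big(x_e(z)\check x_e(z)\psi_e^*(z)+y_e(z)\check y_e(z)\psi_e(z)\big).
\]
Each factor produces a Laurent series when applied to a vector, so $Q$ is well defined. It commutes with $\hH$. Since $\mu(z)$ takes values in $\fg^\perp$ and $\check\mu(z)$ takes values in $\fg$,
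\[
Q^2=\sum_e\oint\mu_e(z)\check\mu_e(z)=0 .
\]

\begin{definition}
Let $\Xi$ be the equivariant $\Z/2$-graded complex $(\cO\otimes\cF,Q)$ on $LZ\times LZ^!$, that is, the compatible system of complexes $R_N\otimes R_N^!\otimes\cF$. We use the same name for its restriction to $\cL X\times\cL X^!$.
\end{definition}

\begin{proposition}\label{prop:class}
The restriction of $\Xi$ to the constant loops $X\times X^!$ has finite rank in each $q$-weight, and its class is $\xi(\pos)$. The complex $\Xi$ is locally contractible away from the locus where $x_e(z)\check x_e(z)=y_e(z)\check y_e(z)=0$ for all $e$.
\end{proposition}
\begin{proof}
The generators of the exterior algebra $\cF$ define the line bundles $q^ku_e\check u_e$ for $k\ge0$ and $q^ku_e^{-1}\check u_e^{-1}$ for $k>0$. This gives \eqref{eq:xi}. The anticommutators $\{Q,\psi_{e,k}\}$ and $\{Q,\psi^*_{e,k}\}$ are the coefficients of $z^k$ in $x_e\check x_e$ and $y_e\check y_e$, so these functions are null-homotopic.
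\end{proof}

In the smooth case it follows that $\Xi|_{X\times p^!}$ represents the elliptic stable envelope of $p$, up to the factor in \eqref{eq:xi}. It is exact outside the Lagrangian where $x_e=0$ whenever $\check x_e(p^!)\ne0$, and $y_e=0$ whenever $\check y_e(p^!)\neq0$. This is the attracting Lagrangian $\operatorname{Attr}^n(p)$ of \cite{MSY}.

\subsection{The pairing}\label{sec:pairing}

Let $M_{n,l}$ be the $\chi^n\hbar^l$-eigenspace of $M$, and $M^!_{n,l}$ the $\check\chi^n\check\hbar^l$-eigenspace of $M^!$. The invariants of the central torus $\bD\times\bD^\vee\times\C^\times_\hbar$ in $M\otimes M^!\otimes\cF$ are
\begin{equation}\label{eq:W}
\bigoplus_{n,l}M_{n,l}\otimes M^!_{n,l}\otimes\cF_{-n}.
\end{equation}
Place the summand $(n,l)$ in cohomological degree $|n|-2l$. This lifts the $\Z/2$-grading, and $Q$ has degree one.

\begin{definition}
For bounded below complexes $M$ in $\cA$ and $M^!$ in $\cA^!$, let $\langle M,M^!\rangle$ be the direct sum total complex of the Hochschild cochains $C^\bullet(\hH,-)$ with coefficients in \eqref{eq:W}.
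\end{definition}

This is the equivariant cohomology of $(M\boxtimes M^!)\otimes\Xi$ on $LZ\times LZ^!$. The definition is symmetric in the two sides.

Filter $\langle M,M^!\rangle$ by the subcomplexes $|n|-2l\ge i$. The filtration is exhaustive, and in each total degree it vanishes for large $i$. It therefore gives a convergent spectral sequence
\begin{equation}\label{eq:ss}
\bigoplus_{n,l}H^{\tau-|n|+2l}\big(\hH,\,M_{n,l}\otimes M^!_{n,l}\otimes\cF_{-n}\big)\ \Longrightarrow\ H^\tau\langle M,M^!\rangle .
\end{equation}
In particular the pairing is defined on $D^+(\cA)\times D^+(\cA^!)$, and is exact in each variable.

\begin{lemma}\label{lem:positive}
A representation of $\bH$ or $\hH$ whose $q$-weights are all positive has no cohomology. Consequently, if $H^\tau\langle M,M^!\rangle\ne0$, there are weights $\chi^nq^k\hbar^l$ of some $H^j(M)$ and $\check\chi^nq^{\check k}\check\hbar^l$ of some $H^{\check\jmath}(M^!)$ with
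\[
j+\check\jmath+|n|-2l\le\tau,\qquad k+\check k+\rho(n)\le0 .
\]
\end{lemma}
\begin{proof}
The cohomology is computed by the torus invariants in the Hochschild complex of the pro-unipotent radical, and functions on this radical have nonnegative $q$-weights. The second claim follows from \eqref{eq:ss}, since the $q$-weights of $\cF_{-n}$ are at least $\rho(n)$.
\end{proof}

\section{Coherent sheaves and fermions}

In this section we replace the commuting coordinates by fermions, and use this to describe $\cD(LZ)$.

\subsection{A Lie superalgebra}

Let $\fn$ be the Lie superalgebra with odd part $(\C^E\oplus\C^E)((t))$ and central even part $\fa((t))$, where $\fa=\C^E/\fg$, defined as follows. Write $\alpha_{e,k}$, $\beta_{e,k}$ and $\mu_{e,k}$ for the element $t^{-k}\one_e$ of the three summands. The bracket is $\C((t))$-bilinear, and its only nonzero values on these elements are
\[
\{\alpha_{e,k},\beta_{e,k'}\}=\mu_{e,k+k'}.
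\]
In terms of generating series, $\{\alpha_e(z),\beta_e(w)\}=\delta(z/w)\mu_e(w)$, where $\delta(z)=\sum_{i\in\Z}z^i$. Let $\bH$ act on $\alpha,\beta,\mu$ as it does on $x,y,\mu$.

An $\fn$-module is \emph{smooth} if each vector is killed by an open subspace for the $t$-adic topology. Let $\cB$ be the category of representations of $\bH$ with a compatible smooth action of $\fn$. The parity of a vector of weight $\chi^n$ is that of $|n|$.

\begin{proposition}\label{prop:fermion}
For $M\in\cA$, let $M^\flat$ be $M$ with the $q$-weights of its $\chi^n$-eigenspace raised by $\rho(n)$, and with operators
\[
\alpha_e(z)=z\,x_e(z)\Gamma_e(z),\qquad \beta_e(z)=y_e(z)\Gamma_e(z)^{-1},\qquad\mu_e(z)=x_e(z)y_e(z).
\]
Then $M\mapsto M^\flat$ is an isomorphism of categories $\cA\cong\cB$.
\end{proposition}
\begin{proof}
The new operators take vectors to Laurent series, and transform correctly under the commutative group $L^+\bD$. They have the right $q$-weights by \eqref{eq:gammaweight} and the identity $\rho(n+\one_e)-\rho(n)=n_e+1$. Equivariance gives
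\[
\Gamma_e(z)x_f(w)=c_{ef}(z,w)\,x_f(w)\Gamma_e(z),\qquad \Gamma_e(z)y_f(w)=c_{ef}(z,w)^{-1}y_f(w)\Gamma_e(z).
\]
Hence
\[
\alpha_e(z)\alpha_f(w)=zw\,c_{ef}(z,w)\,x_e(z)x_f(w)\Gamma_e(z)\Gamma_f(w).
\]
This changes sign when $(e,z)$ and $(f,w)$ are exchanged. So the $\alpha$'s anticommute, and in the same way so do the $\beta$'s. Next,
\[
\{\alpha_e(z),\beta_f(w)\}=z\big(c_{ef}(z,w)^{-1}+c_{fe}(w,z)^{-1}\big)\,x_e(z)y_f(w)\Gamma_e(z)\Gamma_f(w)^{-1}.
\]
The product is defined, because commutativity forces $x_e(z)y_f(w)v$ to lie in $M[[z,w]][z^{-1},w^{-1}]$. The scalar factor is $0$ if $e\ne f$ and $\delta(z/w)$ if $e=f$. In the latter case we may set $z=w$ in the other factors, which gives $\delta(z/w)\mu_e(w)$. Thus $M^\flat\in\cB$.

Conversely, for $P\in\cB$ define $x_e(z)=z^{-1}\alpha_e(z)\Gamma_e(z)^{-1}$ and $y_e(z)=\beta_e(z)\Gamma_e(z)$. Then
\[
x_e(z)x_f(w)=(zw)^{-1}c_{ef}(z,w)^{-1}\,\alpha_e(z)\alpha_f(w)\Gamma_e(z)^{-1}\Gamma_f(w)^{-1}.
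\]
For $e\ne f$ this is visibly symmetric. For $e=f$, anticommutativity shows that $\alpha_e(z)\alpha_e(w)\Gamma_e(z)^{-1}\Gamma_e(w)^{-1}v$ is an antisymmetric element of $P[[z,w]][z^{-1},w^{-1}]$. It is therefore $z-w$ times a symmetric element. So the $x$'s commute, and in the same way so do the $y$'s. Finally
\[
[x_e(z),y_f(w)]=z^{-1}c_{ef}(z,w)\{\alpha_e(z),\beta_f(w)\}\Gamma_e(z)^{-1}\Gamma_f(w)=0,
\]
since $(z-w)\delta(z/w)=0$. The first half of the proof, applied to these commuting operators, shows that $x_e(z)y_e(z)$ is the given operator $\mu_e(z)$. So the moment map equations hold, and the two constructions are mutually inverse.
\end{proof}

\subsection{Induced modules}

For $\check a,\check b\in\Z^E$, let $\fl_{\check a,\check b}\subset\fn$ be the $\C[[t]]$-span of the elements
\[
\alpha_{e,-\check a_e},\qquad\beta_{e,-\check b_e},\qquad\mu_{e,-\check a_e-\check b_e}.
\]
It is an open $\bH$-stable subalgebra, whose even part is spanned by brackets of odd elements. We write $\fl_N$ when $\check a=\check b=-N\one$, so that $\fn=\bigcup\fl_N$.

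For such a subalgebra $\fl$, let $\cB_\fl$ be the category of smooth equivariant $\fl$-modules. The ideals $t^j\fl$ have finite codimension, and a finitely generated object of $\cB_\fl$ is killed by one of them. It is therefore Noetherian. For the same reason, inducing such an object from $\fl$ to $\fl_N$ amounts to inducing between finite-dimensional Lie superalgebras. Passing to unions, we see that induction defines a functor $\Ind_\fl^\fn:\cB_\fl\to\cB$. It is left adjoint to restriction, and it is exact by the Poincar\'e--Birkhoff--Witt theorem.

\begin{definition}\label{def:mirror}
The standard sheaves $\cO_{a,b}(\nu)$ and $\cO^!_{\check a,\check b}(\check\nu)$ are \emph{mirror} if $\nu=\chi^nq^k\hbar^l$ and $\check\nu=\check\chi^nq^{\check k}\check\hbar^l$, where
\[
a+\check a=-n,\qquad b+\check b=n+\one,\qquad k+\check k=-\rho(n).
\]
\end{definition}

This relation is symmetric, and is a bijection between the standard sheaves of the two sides. Note that $\deg\nu=\deg\check\nu$.

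\begin{lemma}\label{lem:induced}
In this notation, $\cO_{a,b}(\nu)^\flat\cong\Ind_{\fl}^\fn(\nu q^{\rho(n)})$, where $\fl=\fl_{\check a,\check b}$ acts by zero on the character.
\end{lemma}
\begin{proof}
A map $\cO_{a,b}(\nu)\to M$ is an $\bH$-eigenvector $v$ of weight $\nu$ with $x_e(z)v\in z^{a_e}M[[z]]$ and $y_e(z)v\in z^{b_e}M[[z]]$. On an eigenvector of this weight, $\Gamma_e(z)$ acts by $\pm z^{n_e}$. The conditions are thus equivalent to $\alpha_e(z)v\in z^{1-\check a_e}M[[z]]$ and $\beta_e(z)v\in z^{1-\check b_e}M[[z]]$, that is, to $\fl v=0$. So the two objects corepresent the same functor.
\end{proof}

\subsection{Generation by standard sheaves}

\begin{proposition}\label{prop:coherent}
Coherent objects of $\cA$ are closed under kernels, cokernels and extensions. The standard sheaves generate $\cD(LZ)$ as a triangulated category.
\end{proposition}
\begin{proof}
Consider the objects $\Ind_{\fl_N}^\fn P$, with $N$ arbitrary and $P$ finitely generated. They generate $\cB$. They are finitely presented, since $P$ is a Noetherian object of a locally Noetherian category and restriction commutes with colimits. A morphism between two of them is induced from a morphism of finitely generated $\fl_{N'}$-modules, for large $N'$. As induction is exact, this class of objects is closed under kernels and cokernels. It is therefore the class of all finitely presented objects, which is also closed under extensions. Proposition \ref{prop:fermion} now gives the first claim.

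For the second claim, it is enough to show that every nonzero finitely generated $P\in\cB_{\fl_N}$ has a nonzero subobject whose induction to $\fn$ has a finite resolution by finite sums of the modules of Lemma \ref{lem:induced}. Indeed, $P$ is Noetherian, so it then has a finite filtration with subquotients of this kind.

Choose $j$ so that $P$ is a module over $\ff=\fl_N/t^j\fl_N$. It is finite over the central polynomial ring $B=\Sym\ff_{\rm even}$, on which $L^+\bD$ acts trivially. Let $\fp\subset B$ be maximal among the associated primes of $P$. It is homogeneous, so the vectors killed by $\fp$ form a nonzero subobject $P'$, which is torsion-free over $B/\fp$. Let $k_e$ be the least $k\le2N$ with $\mu_{e,k}\notin\fp$, or $2N+1$ if there is none. Let $\fl$ be the subalgebra $\fl_{\check a,\check b}$ topologically spanned by
\[
\alpha_{e,k}\ \ (k\le N),\qquad\beta_{e,k}\ \ (k<k_e-N),\qquad\mu_{e,k}\ \ (k<k_e).
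\]
Then $t^j\fl_N\subset\fl\subset\fl_N$. The even part of $\fl$ kills $P'$, so $\fl$ acts on $P'$ through a finite-dimensional exterior algebra and has nonzero invariants. Since $\bH$ is connected and solvable, the invariants contain an $\bH$-eigenvector, of some weight $\nu$.

The module $I=\Ind_\fl^{\fl_N}\nu$ is free over the polynomial ring $B'=\Sym((\fl_N/\fl)_{\rm even})$, of rank $2^m$ with $m=\sum_e(2N+1-k_e)$. The ring $B/\fp$ is a quotient of $B'$, and our eigenvector defines a nonzero map
\[
\iota:I\otimes_{B'}B/\fp\to P'
\]
of torsion-free $B/\fp$-modules. For each $e$, the matrix of brackets $\{\alpha_{e,k},\beta_{e,k'}\}$ with $k_e-N\le k,k'\le N$ is anti-triangular modulo $\fp$, with $\mu_{e,k_e}$ along the antidiagonal. Over the fraction field of $B/\fp$, these $2m$ elements therefore generate a matrix algebra of size $2^m$, and the source of $\iota$ becomes a simple module. Hence $\iota$ is injective.

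Finally, $B/\fp$ has a finite graded free resolution over $B'$. Tensoring it with $I$ and inducing to $\fn$ gives the required resolution.
\end{proof}

It follows that a coherent object of $\cA_N$ has a left resolution by objects $R_N\otimes W_i$, with $W_i$ finite-dimensional. Moreover, if $M'\to M$ is a surjection onto a coherent object, there is a map $M''\to M'$ with $M''$ coherent and surjective composite. By the standard criterion (the dual of \cite[Theorem 13.2.8]{KaS}), $\cD(LZ)$ and $\cD(Z_N)$ are then the bounded derived categories of the abelian categories of coherent objects. In particular
\begin{equation}\label{eq:colim}
\cD(LZ)=\varinjlim_N\cD(Z_N).
\end{equation}

\subsection{Serre duality}

Suppose $Z_{a,b}\subset Z_{a',b'}$, with $a\ge a'$ and $b\ge b'$. Let $V$ be the span of the coordinates of $S_{a',b'}$ which are zero in $S_{a,b}$, and let $K$ be the kernel of $\Sigma_{a',b'}\to\Sigma_{a,b}$. Both are finite-dimensional.

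\begin{lemma}\label{lem:shriek}
We have
\[
\sRHom_{R_{a',b'}}(R_{a,b},R_{a',b'})\cong R_{a,b}\otimes\det K\otimes(\det V)^{-1}[\dim K-\dim V].
\]
\end{lemma}
\begin{proof}
Choose a graded complement $\Sigma'$ to $K$, and put $R'=S_{a',b'}/(\Sigma')$. Then $R_{a',b'}=R'/(K)$ and $R_{a,b}=R'/(V)$. Both are quotients by finite regular sequences, by Lemma \ref{lem:regular} and because homogeneous regular sequences may be permuted. Compute $\sRHom_{R'}(-,R')$ on both rings using Koszul complexes, and apply adjunction along $R'\to R_{a',b'}$.
\end{proof}

The twists in the lemma are multiplicative along chains of inclusions. So there are unique shifted characters $\kappa_{a,b}$, with $\kappa_{0,0}=1$, such that the objects $\omega_{a,b}=\cO_{a,b}(\kappa_{a,b})$ satisfy $\sRHom_{R_{a',b'}}(R_{a,b},\omega_{a',b'})\cong\omega_{a,b}$. By adjunction, the functors $\sRHom_{R_N}(-,\omega_N)$ and their biduality maps are compatible with pushforward. By \eqref{eq:colim} they define a contravariant functor $\DD$ on $\cD(LZ)$, with
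\[
\DD\,\cO_{a,b}(\nu)=\cO_{a,b}(\nu^{-1}\kappa_{a,b}).
\]
Biduality holds for standard sheaves. By Proposition \ref{prop:coherent}, $\DD$ is therefore an anti-equivalence of $\cD(LZ)$ with itself.

The spaces $\Sigma_{\lambda,-\lambda}$ and $\Sigma_{0,0}$ have the same character, so counting coordinates gives $\kappa_{\lambda,-\lambda}=\chi^{-2\lambda}q^{-\lambda\cdot\lambda}\hbar^{-|\lambda|}$. Since $\tau_\lambda$ commutes with $\sRHom$, we have $\DD\tau_\lambda\cong\kappa_{\lambda,-\lambda}\otimes\tau_\lambda\DD$. Hence
\begin{equation}\label{eq:Dsigma}
\DD\,\sigma_\lambda\cong q^{-\lambda\cdot\lambda}\hbar^{-|\lambda|}\otimes\sigma_\lambda\,\DD .
\end{equation}

\section{The semistable locus}

We now pass from $LZ$ to $\cL X$. Let $Y_r$ be the complement of $U_r$. For $M\in\cD(LZ)$ there is an exact triangle
\[
R\Gamma_{Y_r}M\to M\to R\Gamma(U_r,M)
\]
in $D^+(\cA)$, and we must show that its first term is negligible for large $r$.

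\subsection{Weights of local cohomology}

Let $\cP\subset\{0,\pm1\}^E$ be the set of sign vectors of those $s\in\fg_\R$ on which $\eta$ is positive. Note that $0\notin\cP$.

\begin{lemma}\label{lem:weights}
Let $M$ be a standard sheaf. There is a constant $C$ with the following property. If $r\ge C$ and $\chi^nq^k\hbar^l$ is a weight of $H^j_{Y_r}(M)$, of degree $d$, then there are $\varepsilon\in\cP$ and $p\ge0$ such that
\begin{align}
d&\ge\varepsilon\cdot n+p-C,\label{eq:w1}\\
2j+d&\ge2r\|\varepsilon\|^2+\varepsilon\cdot n+p-C,\label{eq:w2}\\
k&\ge\tfrac12r^2\|\varepsilon\|^2+r\,\varepsilon\cdot n-C(r+p).\label{eq:w3}
\end{align}
The weights of $M$ itself satisfy the same inequalities with $j=0$ and $\varepsilon=0$.
\end{lemma}
\begin{proof}
For a sign vector $\varepsilon$, call a coordinate \emph{aligned} if it is an $x_{e,k}$ with $\varepsilon_e=1$ or a $y_{e,k}$ with $\varepsilon_e=-1$. Call it \emph{neutral} if $\varepsilon_e=0$, and \emph{opposed} otherwise. Let $Y_{\varepsilon,r}$ be the zero set of the aligned coordinates with $k<r$. By Farkas' lemma, $Y_r=\bigcup_{\varepsilon\in\cP}Y_{\varepsilon,r}$.

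We first reduce to these subspaces, by an argument of the kind used in \cite{VdB}. Write $\varepsilon\le\varepsilon'$ if $\varepsilon_e\in\{0,\varepsilon'_e\}$ for all $e$. Chains in $\cP$ give a complex of constant sheaves on closed subsets,
\[
0\to\Z_{Y_r}\to\bigoplus_{\varepsilon^0}\Z_{Y_{\varepsilon^0,r}}\to\bigoplus_{\varepsilon^0<\varepsilon^1}\Z_{Y_{\varepsilon^1,r}}\to\cdots .
\]
Its stalk at a point of $Y_r$ computes the reduced cohomology of the poset $\cP'$ of those $\varepsilon$ for which $Y_{\varepsilon,r}$ contains the point. This poset is the set of sign vectors of a nonempty convex set $\Omega\subset\fg_\R$, defined by $\eta(s)>0$ and some inequalities $\pm s_e\le0$. For each $\varepsilon\in\cP'$, the subset of $\Omega$ with sign vector $\ge\varepsilon$ is open in $\Omega$, convex and nonempty. McCord's theorem \cite{Mc} says that a map to a finite poset, for which the preimages of principal upper sets are open and contractible, is a weak equivalence. So $\cP'$ is contractible and the complex is exact. Applying $\RHom(-,M)$, we see that every weight of $H^j_{Y_r}(M)$ occurs in some $H^{j'}_{Y_{\varepsilon,r}}(M)$ with $j\le j'\le j+\#E$.

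Let $M=\cO_{a,b}(\nu)$. The number of coordinates of $S_{a,b}$ cutting out $Y_{\varepsilon,r}$ is $h=r\|\varepsilon\|^2+O(1)$. The local cohomology of $S_{a,b}$ along them lies in degree $h$. It has a basis of Laurent monomials, with negative exponents on these $h$ coordinates and nonnegative exponents on all others. By Lemma \ref{lem:regular}, any weight of $H^{j'}_{Y_{\varepsilon,r}}(M)$ is the product of $\nu$, the weight of such a monomial, and a weight of $\bigwedge^i\Sigma_{a,b}$, where $j'=h-i$. Let $p$ be the total exponent of the neutral coordinates.

The linear function $d-\varepsilon\cdot n$ takes the values $0,1,2$ on aligned, neutral and opposed coordinates, and the value $2$ on $\Sigma_{a,b}$. Hence $d-\varepsilon\cdot n\ge p+2i-O(1)$. This gives \eqref{eq:w1} and \eqref{eq:w2}.

Now consider the linear function $k-r\,\varepsilon\cdot n$. On an aligned coordinate of index $k'$ its value is $k'-r$, which is negative exactly when the exponent is. So each $e$ with $\varepsilon_e\ne0$ contributes at least $r^2/2-O(r)$ through its aligned coordinates. Opposed coordinates contribute nonnegatively once $r$ is large. The neutral coordinates contribute at least $-O(p)$, the exterior algebra at least $-O(1)$, and $\nu$ at least $-O(r)$. This gives \eqref{eq:w3}. The same count with $\varepsilon=0$ and $h=0$ applies to $M$ itself.
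\end{proof}

\subsection{Restriction of sheaves}

\begin{proposition}\label{prop:restrict}
For every $\eta$, restriction gives equivalences $\cD(Z_N)\cong\cD(Z_N^{ss})$ and $\cD(LZ)\cong\cD(\cL X)$.
\end{proposition}
\begin{proof}
Fix $n$ and $l$. If $M'$ is standard, then \eqref{eq:w1} bounds $p$, and \eqref{eq:w3} shows that the smallest $q$-weight of $H^*_{Y_r}(M')_{n,l}$ tends to $+\infty$ with $r$. By Proposition \ref{prop:coherent} the same holds for every coherent $M'$.

Let $M,M'\in\cA_N$ be coherent. The fiber of the restriction map
\[
\RHom_{Z_N}(M,M')\to\RHom_{U_r\cap Z_N}(M,M')
\]
is $\RHom_{Z_N}(M,R\Gamma_{Y_r}M')$. Resolve $M$ by objects $R_N\otimes W_i$. The cohomology of the fiber in degree $\tau$ is then built from subquotients of the groups $H^*(\bH,W_i^*\otimes H^*_{Y_r}(M'))$ with $i\le\tau$. Only finitely many pairs $(n,l)$, independent of $r$, contribute to these groups. By Lemma \ref{lem:positive} the groups vanish for large $r$. So in each degree the restriction map is an isomorphism for large $r$, and the functor $\cD(Z_N)\to\cD(Z_N^{ss})$ is fully faithful.

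In particular, every equivariant map $\cO\otimes W_1\to\cO\otimes W_0$ on $Z_N^{ss}$ extends to $Z_N$. Hence the image contains all coherent sheaves, and therefore all of $\cD(Z_N^{ss})$. Now apply \eqref{eq:colim}.
\end{proof}

\subsection{Restriction of the pairing}

The product of the semistable loci is the increasing union of the open sets $U_r\times U^!_{\check r}$. Accordingly we define the equivariant cohomology
\[
R\Gamma\big(\cL X\times\cL X^!,(M\boxtimes M^!)\otimes\Xi\big)=\holim_{r,\check r}\ \big\langle R\Gamma(U_r,M),R\Gamma(U^!_{\check r},M^!)\big\rangle .
\]
It depends only on the restrictions of $M$ and $M^!$ to $\cL X$ and $\cL X^!$.

\begin{proposition}\label{prop:sspairing}
For $M\in\cD(LZ)$ and $M^!\in\cD(LZ^!)$, the restriction map
\[
\langle M,M^!\rangle\to R\Gamma\big(\cL X\times\cL X^!,(M\boxtimes M^!)\otimes\Xi\big)
\]
is a quasi-isomorphism.
\end{proposition}
\begin{proof}
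We may assume that $M$ and $M^!$ are standard. Fix an integer $\tau$ and a large $\check r$, and let $P$ be either $M^!$ or $R\Gamma_{Y^!_{\check r}}M^!$. We claim that
\begin{equation}\label{eq:claim}
H^\tau\langle R\Gamma_{Y_r}M,P\rangle=0\qquad\text{for all large }r.
\end{equation}
Granting this, the limit over $r$ with $\check r$ fixed is $\langle M,R\Gamma(U^!_{\check r},M^!)\rangle$. The claim with the two sides exchanged then shows that the limit over $\check r$ is $\langle M,M^!\rangle$.

Suppose that the group in \eqref{eq:claim} is nonzero. Take weights as in Lemma \ref{lem:positive}, and let $\varepsilon,p$ and $\check\varepsilon,\check p$ be attached to them by Lemma \ref{lem:weights}. In what follows, constants are independent of $r$. Adding the two inequalities \eqref{eq:w2} and using $j+\check\jmath+d\le\tau$ gives
\begin{equation}\label{eq:sum}
2r\|\varepsilon\|^2+(\varepsilon+\check\varepsilon)\cdot n+p+\check p\le C.
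\end{equation}
In particular $p+\check p\le C(1+\|n\|)$. Adding the two inequalities \eqref{eq:w3} and using $k+\check k+\rho(n)\le0$ then gives
\[
\|n+r\varepsilon\|^2\le C(r+\|n\|).
\]
It follows that $n=-r\varepsilon+O(\sqrt r)$. Substituting in \eqref{eq:sum}, we obtain
\[
r\big(\|\varepsilon\|^2-\varepsilon\cdot\check\varepsilon\big)\le C\sqrt r .
\]
For large $r$ this forces $\check\varepsilon_e=\varepsilon_e$ whenever $\varepsilon_e\ne0$. But $\varepsilon$ is the sign vector of a nonzero $s\in\fg_\R$, and $\check\varepsilon$ is the sign vector of some $\check s\in\fg_\R^\perp$. We get $s\cdot\check s>0$, a contradiction.
\end{proof}

\section{The Fourier--Mukai transform and the duality interface}

\subsection{The pairing is perfect}

Identify $\hH/L^+\bD$ with $\bH$ by sending $\check g\in L^+\bD^\vee$ to $\check g^{-1}$. Then $\check\chi_e=\chi_e^{-1}$, and objects of $\cA^!$ become representations of $\bH$.

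\begin{lemma}\label{lem:reduce}
There is a natural quasi-isomorphism $\langle M,M^!\rangle\simeq C^\bullet(\bH,M^\flat\otimes M^!)$. Here $M^\flat\otimes M^!$ is graded by the degree of weights in $M^!$, and $Q$ acts on it by
\[
\sum_{e,k}\big(\alpha_{e,-k}\otimes\check x_{e,k}+\beta_{e,-k}\otimes\check y_{e,k}\big).
\]
\end{lemma}
\begin{proof}
Since $\cF$ is the regular representation of $L^+\bD$, the representation $M\otimes\cF$ has no higher $L^+\bD$-cohomology. By \eqref{eq:ss} we may replace it by its invariants. These are the functions $\gamma\mapsto\gamma^{-1}v$ with $v\in M$, and evaluation at $\gamma=1$ identifies them with $M$.

Under this identification $\check g$ acts by $\check g^{-1}$, and $q$-weights on the $\chi^n$-eigenspace are raised by $\rho(n)$. On an invariant vector, applying $\Gamma_e(z)^{\pm1}$ to the factor $\cF$ is the same as applying $\Gamma_e(z)^{\mp1}$ to the factor $M$. Evaluation sends $\gamma_e(z)$ to $1$. By \eqref{eq:bf}, the operators $x_e(z)\psi_e^*(z)$ and $y_e(z)\psi_e(z)$ therefore become $\alpha_e(z)$ and $\beta_e(z)$.
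\end{proof}

\begin{proposition}\label{prop:key}
Let $\cO_{a,b}(\nu)$ and $\cO^!_{\check a,\check b}(\check\nu)$ be mirror. Then, naturally in $M\in D^+(\cA)$,
\[
\big\langle M,\cO^!_{\check a,\check b}(\check\nu)\big\rangle\simeq\RHom\big(\cO_{a,b}(\nu)[\deg\nu],M\big).
\]
\end{proposition}
\begin{proof}
Put $\fl=\fl_{\check a,\check b}$. Write an odd element of $\fl$ as $\phi=\sum(\check x_{e,k}\alpha_{e,-k}+\check y_{e,k}\beta_{e,-k})$. This identifies $S^!_{\check a,\check b}$ with the symmetric algebra of the continuous dual $\fl_{\rm odd}^*$. We have
\[
\tfrac12\{\phi,\phi\}=\sum_{e,k}\check\mu_{e,k}\,\mu_{e,-k}.
\]
The dual of $\fa$ is $\fg^\perp$, and $\fl_{\rm even}$ is spanned by brackets. So pullback along this quadratic map identifies $\fl_{\rm even}^*$ with $\Sigma^!_{\check a,\check b}$. The continuous Chevalley--Eilenberg complex of $P\in\cB_\fl$ is therefore
\[
C^\bullet(\fl,P)=P\otimes S^!_{\check a,\check b}\otimes\textstyle\bigwedge\Sigma^!_{\check a,\check b}.
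\]
Up to signs, its differential is the sum of the Koszul differential, the operator $Q$ of Lemma \ref{lem:reduce}, and a term which raises the exterior degree using the action of $\fl_{\rm even}$. The projection
\[
C^\bullet(\fl,P)\to(P\otimes R^!_{\check a,\check b},Q)
\]
is thus a chain map. Filter both sides by polynomial degree, counting $\Sigma^!_{\check a,\check b}$ in degree two. The filtration is finite in each cohomological degree, and only the Koszul differential survives in the associated graded. By Lemma \ref{lem:regular} the projection is a quasi-isomorphism.

Next we show that $C^\bullet(\bH,C^\bullet(\fl,P))$ computes $\RHom_{\cB_\fl}(\C,P)$. It is exact in $P$ and has the right $H^0$, so we need only check that its higher cohomology vanishes for injective $P$. Let $\ff_j=\fl/t^j\fl$, and let $P_j\subset P$ be the submodule killed by $t^j\fl$. Our complex is the union of the complexes $C^\bullet(\bH,C^\bullet(\ff_j,P_j))$. Now $P_j$ is injective among equivariant $\ff_j$-modules. It is also injective as a representation of $\bH$, since the forgetful functor has an exact left adjoint. Hence the $j$-th complex is quasi-isomorphic to $C^\bullet(\ff_j,P_j)^\bH$. This is obtained by applying $\Hom(-,P_j)$ to the Chevalley--Eilenberg resolution of the trivial $\ff_j$-module, so it is exact in positive degrees.

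Under our identification of groups, $\check\nu^{-1}=\nu q^{\rho(n)}$. Combining the above with Lemma \ref{lem:reduce} gives
\[
\big\langle M,\cO^!_{\check a,\check b}(\check\nu)\big\rangle\simeq\RHom_{\cB_\fl}\big(\nu q^{\rho(n)},M^\flat\big)[-\deg\nu].
\]
Since induction is exact, the proposition follows from adjunction, Lemma \ref{lem:induced} and Proposition \ref{prop:fermion}.
\end{proof}

\begin{corollary}\label{cor:perfect}
There is an anti-equivalence $\Psi:\cD(LZ)\to\cD(LZ^!)$ with a natural isomorphism
\[
\langle M,M^!\rangle\simeq\RHom(\Psi M,M^!).
\]
It sends $\cO_{a,b}(\nu)$ to its mirror, shifted by $[\deg\nu]$.
\end{corollary}
\begin{proof}
The objects $M^!$ for which the dg functor $\langle-,M^!\rangle$ on $\cD(LZ)$ is corepresentable form a triangulated subcategory. By Propositions \ref{prop:key} and \ref{prop:coherent}, it is all of $\cD(LZ^!)$. The same holds with the sides exchanged. We obtain exact contravariant functors $\Psi$ and $\Psi^!$ with
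\[
\RHom(\Psi M,M^!)\simeq\langle M,M^!\rangle\simeq\RHom(\Psi^!M^!,M).
\]
The identity of $\Psi M$ corresponds to a natural map $\Psi^!\Psi M\to M$. If $M$ is standard this map is nonzero, and $\Psi^!\Psi M\cong M$ because the mirror relation is symmetric. By \eqref{eq:end} the map is an isomorphism for standard $M$, and hence for all $M$. In the same way $\Psi\Psi^!\cong\operatorname{id}$.
\end{proof}

\begin{remark}
Let $E$ be a point and $\bG=1$. Then $X=T^*\C$ and $Z^!=\{\check x\check y=0\}$. The functor $\Psi$ exchanges the triangles given by the two sequences
\begin{gather*}
0\to\cO_{0,1}(\chi)\xrightarrow{\ x_0\ }\cO_{0,1}\to\cO_{1,1}\to0,\\
0\to\cO^!_{-1,1}(\check\chi q^{-1})\xrightarrow{\ \check x_{-1}\ }\cO^!_{-1,0}\to\cO^!_{0,0}\to0 .
\end{gather*}
For $\eta^!\ne0$ the variety $X^!$ is a point. So there is no derived equivalence between $X$ and $X^!$ themselves, and the passage to loops is essential.
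\end{remark}

\subsection{Half-dimensional supports}

For $c\in\Z$, let $\Lambda_c\subset LZ$ be the zero set of the functions $\mu_{e,k}$ with $k<c$. It is the union of the $Z_{a,b}$ with $a+b=c\one$. Each of these is cut out of $LZ$ by a linear subspace which is Lagrangian for the form $\operatorname{Res}\,t^{-c}\sum_edx_e\wedge dy_e\,dt$. In particular, $\Lambda_0$ is the union of the translates of the arc space, and $\Lambda_1$ is the union of the translates of the positive loops.

\begin{definition}
An object of $\cD(\cL X)$ is \emph{supported on} $\Lambda_c$ if each $\mu_{e,k}$ with $k<c$ acts nilpotently on its cohomology sheaves. Let $\cT_c\subset\cD(\cL X)$ be the thick subcategory generated by the $\cO_{a,b}(\nu)$ with $a+b=c\one$.
\end{definition}

By Proposition \ref{prop:restrict}, both conditions may equally be tested on $LZ$.

\begin{lemma}\label{lem:support}
Suppose that $M$ is supported on $\Lambda_c$ and lies in the thick subcategory generated by a family of standard sheaves $\cO_{a,b}(\nu)$. Then $M$ lies in the thick subcategory generated by those $\cO_{a',b'}(\nu')$ for which, for some $(a,b)$ in the family, $a'_e+b'_e=\max(a_e+b_e,c)$ for all $e$.
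\end{lemma}
\begin{proof}
We may assume that the family is finite, and we suppress twists by characters. Fix $e$, let $k$ be the least value of $a_e+b_e$ in the family, and suppose that $k<c$. Multiplication by $\mu_{e,k}$ is a natural transformation, and its cone $F$ is an exact functor. As $M$ is bounded, some power of $\mu_{e,k}$ is zero on $M$. So $M$ is a summand of the cone of that power, which is an iterated extension of copies of $F(M)$. We may therefore replace each generator $\cO_{a,b}$ by $F(\cO_{a,b})$.

If $a_e+b_e>k$, then $\mu_{e,k}$ is zero on $\cO_{a,b}$, and $F(\cO_{a,b})=\cO_{a,b}\oplus\cO_{a,b}[1]$. If $a_e+b_e=k$, then $\mu_{e,k}=x_{e,a_e}y_{e,b_e}$ is a product of two $\bH$-eigenvectors, and $F(\cO_{a,b})$ is an extension of their cones. By Lemma \ref{lem:regular}, the cone of $x_{e,a_e}$ is
\[
S_{a+\one_e,b}\otimes\textstyle\bigwedge\Sigma_{a,b}\ \simeq\ \cO_{a+\one_e,b}\otimes\bigwedge K,\qquad K=\ker(\Sigma_{a,b}\to\Sigma_{a+\one_e,b}).
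\]
Similarly the cone of $y_{e,b_e}$ is a finite sum of shifts of $\cO_{a,b+\one_e}$. We have thus raised $a_e+b_e$ by one wherever it was equal to $k$, leaving the other sums unchanged. Repeating this step proves the lemma.
\end{proof}

\subsection{The equivalence}

On schemes of finite type, the transform $M\mapsto p_{2*}(p_1^!M\otimes\Xi)$ with a perfect kernel $\Xi$ is characterized by the following formula, by Serre duality. We take the formula as the definition on loop spaces.

\begin{definition}
A functor $\Phi:\cD(\cL X)\to\cD(\cL X^!)$ is \emph{the Fourier--Mukai transform with kernel} $\Xi$ if there is a natural isomorphism
\[
\RHom(\DD M^!,\Phi M)\simeq R\Gamma\big(\cL X\times\cL X^!,(M\boxtimes M^!)\otimes\Xi\big).
\]
\end{definition}

Such a functor is unique, by the Yoneda lemma. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $X$ and $X^!$ be any Gale dual hypertoric spaces, with any stability parameters. The complex $\Xi$, whose class on the constant loops is $\xi(\pos)$, has the following properties.
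\begin{enumerate}
\item The Fourier--Mukai transform with kernel $\Xi$ exists, and is an equivalence
\[
\Phi:\cD(\cL X)\xrightarrow{\ \sim\ }\cD(\cL X^!).
\]
\item For mirror standard sheaves, $\Phi\,\cO_{a,b}(\nu)\cong\big(\DD\,\cO^!_{\check a,\check b}(\check\nu)\big)[-\deg\nu]$. In particular, $\Phi$ takes the structure sheaf $\cO_{0,\one}$ of the positive loops to the structure sheaf $\cO^!_{0,0}$ of the arcs.
\item There are natural isomorphisms $\Phi(q\otimes M)\cong q\otimes\Phi M$ and $\Phi(\hbar\otimes M)\cong\check\hbar^{-1}\otimes\Phi M[2]$. For $\lambda\in\Z^E$ there are natural isomorphisms
\[
\Phi(\sigma_\lambda M)\cong\check\chi^\lambda\otimes\Phi M,\qquad\Phi(\chi^\lambda\otimes M)\cong\sigma^!_{-\lambda}\Phi M,
\]
up to a shift and a character of $\C_q^\times\times\C_\hbar^\times$ which depend only on $\lambda$.
\item For each $c\in\Z$, the functor $\Phi$ restricts to an equivalence $\cT_c\cong\cT^!_{1-c}$. An object $M$ lies in $\cT_c$ if and only if $M$ is supported on $\Lambda_c$ and $\Phi M$ is supported on $\Lambda^!_{1-c}$.
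\end{enumerate}
\end{theorem}
\begin{proof}
The class of $\Xi$ was computed in Proposition \ref{prop:class}. By Propositions \ref{prop:restrict} and \ref{prop:sspairing} we may work on $LZ$ and $LZ^!$. Put $\Phi=\DD\Psi$. It is an equivalence by Corollary \ref{cor:perfect}, and
\[
\RHom(\DD M^!,\DD\Psi M)\simeq\RHom(\Psi M,M^!)\simeq\langle M,M^!\rangle .
\]
This proves (1), and (2) follows from the same corollary.

The definition of the pairing gives $\langle q\otimes M,M^!\rangle=\langle M,q\otimes M^!\rangle$ and $\langle\hbar\otimes M,\check\hbar\otimes M^!\rangle=\langle M,M^!\rangle[2]$. These are the first two claims of (3). Replacing $M$ by $\sigma_\lambda M$ multiplies $x_e(z)$, $y_e(z)$ and $\Gamma_e(z)$ by $z^{\lambda_e}$, $z^{-\lambda_e}$ and $\pm z^{-\lambda_e}$ respectively. So $\alpha_e$ and $\beta_e$ change only by a common sign, which is removed by the action of an element of $\bD$. Since $\lambda\cdot n+\rho(n-\lambda)=\rho(n)+\rho(-\lambda)$, we get
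\[
(\sigma_\lambda M)^\flat\cong M^\flat\otimes\chi^{-\lambda}q^{\rho(-\lambda)}.
\]
Lemma \ref{lem:reduce} then gives
\[
\langle\sigma_\lambda M,M^!\rangle\simeq\big\langle M,\check\chi^\lambda q^{\rho(-\lambda)}\otimes M^!\big\rangle[\,|\lambda|\,],
\]
so that $\Phi(\sigma_\lambda M)\cong\check\chi^\lambda q^{\rho(-\lambda)}\otimes\Phi M[\,|\lambda|\,]$. The same identity with the sides exchanged gives $\Psi(\chi^\lambda\otimes M)\cong\sigma^!_{-\lambda}\Psi M$, up to a shift and a power of $q$. Applying $\DD$ and \eqref{eq:Dsigma} completes the proof of (3).

Mirror standard sheaves satisfy $(a+b)+(\check a+\check b)=\one$. By (2) we therefore have $\Phi\cT_c=\cT^!_{1-c}$, and objects of $\cT_c$ satisfy both support conditions. Conversely, suppose that $M$ satisfies them. By Proposition \ref{prop:coherent} and Lemma \ref{lem:support}, $\Phi M$ lies in the thick subcategory generated by standard sheaves with $\check a_e+\check b_e\ge1-c$ for all $e$. Hence $M$ lies in the thick subcategory generated by standard sheaves with $a_e+b_e\le c$ for all $e$. A second application of Lemma \ref{lem:support} gives $M\in\cT_c$.
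\end{proof}

\begin{thebibliography}{BDGH}

\bibitem[AO]{AO} M. Aganagic and A. Okounkov, \emph{Elliptic stable envelopes}, J. Amer. Math. Soc. 34 (2021); arXiv:1604.00423.

\bibitem[AK]{AK} S. Arkhipov and M. Kapranov, \emph{Toric arc schemes and quantum cohomology of toric varieties}, Math. Ann. 335 (2006).

\bibitem[BCDN]{BCDN} A. Ballin, T. Creutzig, T. Dimofte and W. Niu, \emph{3d mirror symmetry of braided tensor categories}, arXiv:2304.11001.

\bibitem[BR]{BR} T. M. Botta and R. Rim\'anyi, \emph{Bow varieties: stable envelopes and their 3d mirror symmetry}, arXiv:2308.07300.

\bibitem[BDGH]{BDGH} M. Bullimore, T. Dimofte, D. Gaiotto and J. Hilburn, \emph{Boundaries, mirror symmetry, and symplectic duality in 3d $\mathcal N=4$ gauge theory}, arXiv:1603.08382.

\bibitem[BZ]{BZ} M. Bullimore and D. Zhang, \emph{3d $\mathcal N=4$ gauge theories on an elliptic curve}, arXiv:2109.10907.

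\bibitem[CDG]{CDG} K. Costello, T. Dimofte and D. Gaiotto, \emph{Boundary chiral algebras and holomorphic twists}, arXiv:2005.00083.

\bibitem[DGP]{DGP} T. Dimofte, D. Gaiotto and N. M. Paquette, \emph{Dual boundary conditions in 3d SCFT's}, arXiv:1712.07654.

\bibitem[DNP]{DNP} T. Dimofte, W. Niu and V. Py, \emph{Line operators in 3d holomorphic QFT: meromorphic tensor categories and dg-shifted Yangians}, arXiv:2508.11749.

\bibitem[GH]{GH} B. Gammage and J. Hilburn, \emph{Hypertoric 2-categories $\mathcal O$ and symplectic duality}, arXiv:2310.06172.

\bibitem[HR]{HR} J. Hilburn and S. Raskin, \emph{Tate's thesis in the de Rham setting}, arXiv:2107.11325.

\bibitem[KR]{KR} V. Kac and A. Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.

\bibitem[Kap]{Kap} M. Kapranov, \emph{On the derived category and $K$-functor of coherent sheaves on intersections of quadrics}, Math. USSR Izv. 32 (1989).

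\bibitem[KaS]{KaS} M. Kashiwara and P. Schapira, \emph{Categories and sheaves}, Springer, 2006.

\bibitem[KoS]{KoS} Y. Kononov and A. Smirnov, \emph{Pursuing quantum difference equations II: 3D-mirror symmetry}, arXiv:2008.06309.

\bibitem[MSY]{MSY} M. McBreen, A. Sheshmani and S.-T. Yau, \emph{Elliptic stable envelopes and hypertoric loop spaces}, arXiv:2010.00670.

\bibitem[Mc]{Mc} M. C. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. 33 (1966).

\bibitem[Ok]{Ok} A. Okounkov, lecture at String-Math 2019, as reported in the introduction of \cite{MSY}.

\bibitem[RSVZ]{RSVZ} R. Rim\'anyi, A. Smirnov, A. Varchenko and Z. Zhou, \emph{3d mirror symmetry and elliptic stable envelopes}, arXiv:1902.03677.

\bibitem[SZ]{SZ} A. Smirnov and Z. Zhou, \emph{3d mirror symmetry and quantum $K$-theory of hypertoric varieties}, arXiv:2006.00118.

\bibitem[Tel]{Tel} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).

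\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Cohen--Macaulayness of semi-invariants for tori}, Trans. Amer. Math. Soc. 336 (1993).

\end{thebibliography}

\end{document}
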